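\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thmin}{Theorem}
\renewcommand{\thethmin}{\Alph{thmin}}
\newtheorem{corolin}[thmin]{Corollary}
\newtheorem{propin}[thmin]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Span}{\operatorname{Span}}
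\newcommand{\ev}{{\rm ev}}

\begin{document}

\title{On the dependence of the quantum homology algebra\\ on the symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ostrover and Tyomkin proved that semisimplicity of the quantum homology of a toric Fano manifold, and the existence of a field summand, pass from the monotone form to all toric forms. We prove a comparison theorem for all closed symplectic manifolds which contains theirs: within a deformation class, the quantum homology ring depends only on the lattice of spherical classes with zero area and zero Chern number, and shrinking this lattice never decreases the number of field summands. For toric manifolds, Fano or not, we give a sufficient condition for semisimplicity which is read off the moment polytope. In real dimension four we determine the algebra for every closed manifold and every symplectic form. It follows that all symplectic toric four-manifolds have semisimple quantum homology, and we show that this fails in real dimension six.
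\end{abstract}

\section{Introduction.}

Counting holomorphic spheres in a closed symplectic manifold $(X,\omega)$ of real dimension $2d$ deforms the cup product on its even cohomology. The result is a finite dimensional commutative algebra $QH(X,\omega)$ over an algebraically closed Novikov field $\KK$, Poincar\'e dual to the part $QH_{2d}(X,\omega)$ of the quantum homology. Throughout the paper this is the small algebra, with no bulk deformation. The counts do not change when $\omega$ is deformed, but they are weighted by symplectic area, and so the algebra may change.

The algebra $QH(X,\omega)$ is a direct sum of local algebras. Let $f(X,\omega)$ be the number of these which are fields. The algebra is {\it semisimple} if all of them are fields, and it {\it has a field summand} if $f(X,\omega)\ge 1$. Both properties matter in Hamiltonian dynamics. Field summands give rise to the Calabi quasimorphisms and quasi-states of Entov and Polterovich~\cite{EP1,EP2}, and semisimplicity is a hypothesis in Shelukhin's work on the Hofer--Zehnder conjecture~\cite{Sh}. Our starting point is the main result of~\cite{OT}.

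\begin{theorem*}[Ostrover--Tyomkin]
Let $\omega_0$ be the monotone form on a toric Fano manifold $X$. If $QH(X,\omega_0)$ is semisimple, or has a field summand, then $QH(X,\omega)$ has the same property for each toric symplectic form $\omega$.
\end{theorem*}

Galkin~\cite{Ga} later proved that a toric Fano manifold always has a field summand. Several results beyond the toric Fano case concern generic parameters. Usher~\cite[Proposition 7.11]{U} showed that semisimplicity for one form implies semisimplicity for generic forms in its deformation class. For projective toric manifolds, Iritani~\cite{I} proved generic semisimplicity of the big quantum cohomology, and Gonz\'alez and Woodward~\cite{GW} proved semisimplicity at a canonical bulk deformation for generic forms. Bayer~\cite{Ba} showed that generic semisimplicity is preserved by blowing up points. Since most deformation classes contain no monotone form, one is led to ask:

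\medskip
\noindent{\bf Question:} How does $QH(X,\omega)$ depend on $\omega$ when $X$ is neither toric nor Fano, and for which forms is it semisimple?
\medskip

Let $\Gamma$ be the image of $\pi_2(X)$ in $H_2(X,\RR)$. We define the {\it resonance lattice} of $\omega$ to be
$$R(\omega)=\{\beta\in\Gamma \ | \ \omega(\beta)=c_1(\beta)=0\}.$$

\begin{thmin}\label{thm:compare}
Let $\omega$ and $\omega'$ be deformation equivalent symplectic forms on a closed manifold $X$.

(i) If $R(\omega)\subseteq R(\omega')$ then $f(X,\omega)\ge f(X,\omega')$. In particular, both semisimplicity and the existence of a field summand pass from $\omega'$ to $\omega$.

(ii) If $R(\omega)=R(\omega')$ then $QH(X,\omega)$ and $QH(X,\omega')$ are isomorphic as rings.
\end{thmin}

A monotone form has the largest possible resonance lattice, namely $\ker c_1$. It therefore minimizes $f$ in its deformation class, and the theorem of Ostrover and Tyomkin is a special case. At the other extreme, every form with $R(\omega)=0$ maximizes $f$. The next result describes the set where $f$ drops.

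\begin{thmin}\label{thm:locus}
Fix a deformation class of symplectic forms on a closed manifold $X$, and an integer $j$. The classes $[\omega]\in H^2(X,\RR)$ with $f(X,\omega)<j$ form, locally, a finite union of rational linear subspaces containing $c_1(X)$. On the K\"ahler cone of a Fano manifold or of a projective toric manifold, finitely many subspaces suffice globally.
\end{thmin}

For toric manifolds we can confine these subspaces to an explicit arrangement. Write the moment polytope as $\Delta=\{u \,|\, \ell_i(u)\ge0,\ 1\le i\le r\}$, with one affine function $\ell_i$ of primitive integral slope for each facet. Let $D_i$ be the classes of the corresponding divisors, and recall that $b_2(X)=r-d$.

\begin{thmin}\label{thm:toric}
Let $(X,\omega)$ be any closed symplectic toric manifold. Assume that at each interior point $u$ of $\Delta$ the numbers $\ell_1(u),\dots,\ell_r(u)$ take at least $b_2(X)$ distinct values. Then $QH(X,\omega)$ is semisimple.
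\end{thmin}

Since $[\omega]$ is proportional to $\sum\ell_i(u)D_i$, semisimplicity can fail only on the proper subspaces spanned by the classes $\sum_{i\in S_a}D_i$, where $\{S_a\}$ is a partition of the facets into fewer than $b_2(X)$ parts.

In real dimension four we answer the question completely. For $m\ge0$ let $\CL_m$ be the local $\KK$-algebra with basis $1,x_1,\dots,x_m,\sigma$ and products
$$x_ix_j=\delta_{ij}\sigma,\qquad x_i\sigma=\sigma^2=0.$$
Let $X_k$ be the $k$-fold blow up of $\CC P^2$, with line class $H$ and exceptional classes $E_i$. A symplectic rational surface is either $S^2\times S^2$, or is symplectomorphic to some $X_k$ with a blow up form whose class is {\it reduced} (see~\cite{KK}):
$$[\omega]=\nu H-\sum a_iE_i,\qquad a_1\ge\dots\ge a_k>0,\qquad \nu\ge a_1+a_2+a_3\ \text{ if } k\ge3.$$

\begin{thmin}\label{thm:four}
Let $(X,\omega)$ be a closed symplectic four-manifold.

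(i) If $X$ is rational then $QH(X,\omega)$ is semisimple, except when $X=X_k$, $k\ge5$, and the reduced class satisfies
$$\nu=a_1+2a_5.$$
In that case $QH(X,\omega)\cong\KK^{k+1-m}\oplus\CL_m$, where $m=\#\{i \,|\, a_i=a_5\}\ge4$.

(ii) If $X$ is a $k$-fold blow up of an $S^2$-bundle over a surface of positive genus then $QH(X,\omega)\cong\KK^{k-m}\oplus\CL_0\oplus\CL_m$, where $m$ is the number of blow ups whose size is half the area of the fiber.

(iii) In all other cases $QH(X,\omega)\cong\KK^k\oplus\CL_{b_2(X)-k}$, where $X$ is a $k$-fold blow up of its minimal model.
\end{thmin}

Part (i) was known for the five toric Fano surfaces~\cite{EP2,OT} and for monotone del Pezzo surfaces~\cite{BM}; for generic parameters see~\cite{BM,Ba}. Part (iii) is essentially due to McDuff (see~\cite{Mc,EP2}). The equation in (i) says that the roots $H-E_1-E_2-E_3$, $E_2-E_3$, $E_3-E_4$, $E_4-E_5$, which form a $D_4$ diagram, have zero area. In the monotone case, Kawamoto~\cite{Ka} showed that a $D_4$ configuration of even dimensional Lagrangian spheres obstructs semisimplicity. By part (i), on a rational surface this diagram is the only obstruction, whatever the number and the sizes of the blow ups.

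Entov and Polterovich~\cite{EP2} asked whether all toric Fano manifolds have semisimple quantum homology, and a counter-example of real dimension eight was found in~\cite{OT}. Our last two results show that without the Fano condition the first counter-example occurs in real dimension six.

\begin{corolin}\label{cor:toric4}
The algebra $QH(X,\omega)$ is semisimple for every closed symplectic toric four-manifold.
\end{corolin}

\begin{propin}\label{prop:ex}
Semisimplicity fails for

(i) a symplectic toric manifold of real dimension six;

(ii) a non-monotone symplectic toric Fano manifold of real dimension eight which is not a product of toric manifolds.
\end{propin}

Part (ii) supplies an example requested in the introduction of~\cite{OT}. We do not obtain a classification above real dimension four. In particular, the condition of Theorem~\ref{thm:toric} is not necessary, as the monotone $S^2\times S^2$ shows, although the number $b_2(X)$ in it cannot be lowered (Remark~\ref{rem:sharp}).

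\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec:prelim} contains three algebraic lemmas, and Section~\ref{sec:qh} collects the descriptions of quantum cohomology on which we rely. Theorems~\ref{thm:compare}, \ref{thm:locus} and~\ref{thm:toric} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:four} and Corollary~\ref{cor:toric4} in Section~\ref{sec:four}, and Proposition~\ref{prop:ex} in Section~\ref{sec:ex}.

\section{Algebraic preliminaries and conventions.}\label{sec:prelim}

\begin{convention*}
Manifolds are connected, and algebras are commutative and unital. The field $\KK$ consists of the series $\sum_{\lambda\in\RR}a_\lambda s^\lambda$, $a_\lambda\in\CC$, with finitely many terms below any given exponent. The lowest exponent defines a valuation $\val$, with valuation ring $\CO$, maximal ideal $\fm$, and residue field $\CC$. A {\it Frobenius pairing} is a non-degenerate symmetric bilinear form with $(xy,z)=(x,yz)$. A {\it character} is a unital homomorphism to the base field.
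\end{convention*}

The first lemma is a form of the criterion of Abrams~\cite{A}.

\begin{lemma}\label{lem:euler}
Let $A$ be a finite dimensional $\KK$-algebra with a Frobenius pairing, let $\{x_i\}$, $\{x^i\}$ be dual bases, and put $\CE=\sum x_ix^i$. Then the number of field summands of $A$ is the rank of multiplication by $\CE^2$.
\end{lemma}

\begin{proof}
The number $(\CE,a)$ is the trace of multiplication by $a$. Distinct local summands are orthogonal, so we may assume that $A$ is local. If $A=\KK$ then $(\CE,1)=1$ and $\CE^2\ne0$. Otherwise the maximal ideal is non-zero. Its elements have trace zero, so $\CE$ annihilates it. Hence $\CE$ belongs to the maximal ideal, and $\CE^2=0$.
\end{proof}

\begin{lemma}\label{lem:hensel}
Let $B$ be an $\CO$-algebra, free of finite rank, and put $\bar B=B/\fm B$.

(i) A decomposition of $\bar B$ into a direct sum of algebras lifts uniquely to $B$.

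(ii) Suppose that $x\in B$ satisfies $\bar B=\CC[\bar x]/(\bar x^n)$ and $x^n=Qg$, where $0\ne Q\in\fm$ and $g\in B$ is a unit. Then $B\otimes\KK$ is semisimple.
\end{lemma}

\begin{proof}
The ring $\CO$ is complete, hence Henselian, which gives (i). In (ii) the elements $1,x,\dots,x^{n-1}$ form a basis, and $g=\sum_{i<n}g_ix^i$ with $g_0\notin\fm$. Thus $B=\CO[T]/(T^n-Q\sum g_iT^i)$. After replacing $T$ by $Q^{1/n}T$ and dividing by $Q$, this polynomial reduces to $T^n-\bar g_0$. So it has distinct roots.
\end{proof}

Products of the following shape occur for del Pezzo surfaces in~\cite{BM,Se}.

\begin{lemma}\label{lem:weyl}
Let $A$ be a finite dimensional algebra over $\CC$ or $\KK$ with a Frobenius pairing. Let a Weyl group $\CW$ of type $D_m$, $m\ge4$, or $E_m$, $m=6,7,8$, act on $A$ preserving the product and the pairing. Assume that $A=\fh\oplus A^{\CW}$, where $\fh$ is the reflection representation. Then any direct summand of the algebra $A$ which contains $\fh$ contains a copy of $\CL_m$ (over the same field) with the same unit.
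\end{lemma}

\begin{proof}
The subspaces $\fh$ and $A^{\CW}$ are orthogonal. These Weyl groups have no invariant of degree three, so $(xy,z)=0$ on $\fh$, that is, $\fh\cdot\fh\subseteq A^{\CW}$. By Schur's lemma there is $\sigma\in A^{\CW}$ with $xy=(x,y)\sigma$ for $x,y\in\fh$. Pairing with $1$ shows that $\sigma\ne0$. If $x_1,\dots,x_m$ is an orthonormal basis of $\fh$ and $j\ne i$, then $\sigma x_i=x_j(x_jx_i)=0$, and so $\sigma^2=\sigma x_1^2=0$. These elements and the unit of the summand span $\CL_m$.
\end{proof}

\section{Descriptions of the Quantum Cohomology}\label{sec:qh}

\subsection{The General Definition}

Let $(\cdot,\cdot)$ be the Poincar\'e pairing, and let $|x|$ denote half the degree of a class $x$. The algebra $QH(X,\omega)$ is $H^{\ev}(X,\KK)$ with the product
$$(x*y,z)=\sum_{\beta\in\Gamma}GW_\beta(x,y,z)\,s^{\omega(\beta)},$$
where $GW_\beta$ is the genus zero Gromov--Witten invariant (see~\cite{MS1,U}). It is the algebra $QH^0(X,\omega)$ of~\cite{OT}, and $(\cdot,\cdot)$ is a Frobenius pairing on it. The invariants are rational on rational classes and depend only on the deformation class of $\omega$. By Gromov compactness, only finitely many classes of bounded area contribute. Finally, $GW_\beta(x,y,z)=0$ unless $|x|+|y|+|z|=d+c_1(\beta)$.

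\begin{remark}\label{rem:scale}
For $t\in\KK^*$, the product defined with the weights $t^{c_1(\beta)}s^{\omega(\beta)}$ is isomorphic to $*$ through the map $x\mapsto t^{|x|}x$. In particular we may replace $[\omega]$ by $[\omega]-\tau c_1$ for any $\tau\in\RR$. Rescaling $\omega$ amounts to an automorphism of $\KK$, so we ignore factors of $2\pi$.
\end{remark}

\subsection{The Superpotential of a Toric Manifold}

Let $M,N$ be dual lattices of rank $d$, and let $\Delta\subset M_\RR$ be a Delzant polytope given by $\ell_i(u)=(u,n_i)-\lambda_i\ge0$. Let $\mathcal U$ be the set of $x\in\Hom(N,\KK^*)$ such that $u=\val x$ lies in the interior of $\Delta$. The function $z_i=s^{-\lambda_i}x^{n_i}$ has valuation $\ell_i(u)>0$ at such a point. For $m\in M_\QQ$ put $\partial_mx^n=(m,n)x^n$. We use the following results of Fukaya, Oh, Ohta and Ono, see~\cite[Theorems 4.5 and 4.6]{FOOO1} and~\cite[Theorem 1.1.1 and Section 1.3]{FOOO2}.

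\begin{theorem}\label{thm:fooo}
For a closed symplectic toric manifold $(X,\omega)$ there is a series
\begin{equation}\label{eq:W}
W=\sum_{i=1}^rz_i+\sum_jc_js^{\rho_j}z^{e_j},\qquad c_j\in\QQ,\quad\rho_j>0,\quad e_j\in\ZZ_{\ge0}^r,
\end{equation}
convergent on $\mathcal U$, whose Jacobian ring is $QH(X,\omega)$. The local summands correspond to the critical points of $W$ in $\mathcal U$, and the field summands to the non-degenerate ones. If $X$ is Fano then the second sum is zero.
\end{theorem}

In particular $QH(X,\omega)$ is a quotient of $\KK[N]$, since it is finite dimensional and the Laurent polynomials are dense in it (compare~\cite[Proposition 5.2]{MT}).

\begin{remark}\label{rem:nef}
The second sum in~\eqref{eq:W} also vanishes when $c_1(X)$ is nef and every $n_i$ is a vertex of the convex hull of $n_1,\dots,n_r$. Indeed, for nef $c_1(X)$, Chan, Lau, Leung and Tseng~\cite[Theorem 1.1]{CLLT} show that $W=\sum e^{g_i}z_i$, where $g_i$ is a sum over curve classes $\beta$ with $c_1(\beta)=0$, $D_i\cdot\beta<0$, and $D_j\cdot\beta\ge0$ for $j\ne i$. For such a class the relation $\sum_j(D_j\cdot\beta)n_j=0$ would express $n_i$ as a convex combination of the other normals.
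\end{remark}

\subsection{The Product on a Four-Manifold}\label{subsec:gw4}

Let $d=2$. We identify $H_2$ with $H^2$ and write $p$ for the point class. For $c_1(\beta)\ge1$ let $N_\beta$ be the genus zero invariant with $c_1(\beta)-1$ point constraints, and let $\CS$ be the set of these classes with $N_\beta\ne0$. Put $\langle x,\beta\rangle=x\cdot\beta$ for $x\in H^2$, and $\langle p,\beta\rangle=1$. Denote the weight of $\beta$ by $q^\beta$. By the divisor axiom, for classes $x,y$ of positive degree with $|x|+|y|=e$,
\begin{equation}\label{eq:prod}
x*y=x\cup y+\sum_{c_1(\beta)=e-1}N_\beta\langle x,\beta\rangle\langle y,\beta\rangle q^\beta\beta+\sum_{c_1(\beta)=e}N_\beta\langle x,\beta\rangle\langle y,\beta\rangle q^\beta.
\end{equation}
We need the following standard facts.

\begin{description}
\item[(G1)] For generic $J$ the number $N_\beta$ counts simple $J$-spheres, all with positive sign. Thus $N_\beta\ge0$, distinct classes in $\CS$ intersect non-negatively, and $\beta^2\ge c_1(\beta)-2$ on $\CS$. Moreover $N_\beta=1$ for exceptional classes, for fibers of rulings, and for $H$. See~\cite{MS1,We}.
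\item[(G2)] The invariants of a rational surface are preserved by pulling classes back to a blow up. On $X_k$ they are preserved by the reflections in the classes $E_i-E_j$ and $H-E_1-E_2-E_3$. See~\cite{GP,Gat}.
\item[(G3)] If $X$ is not a blow up of a rational or ruled surface, then every connected embedded symplectic surface with positive Chern number is an exceptional sphere. See~\cite{MS2,We}.
\end{description}

\section{Proofs of the General Results}\label{sec:main}

Following the idea of a universal coefficient ring in~\cite{U}, we treat all forms of a deformation class at once. Let $\mathcal R$ be the ring of formal sums $g=\sum_{\beta\in\Gamma}g_\beta T^\beta$, $g_\beta\in\QQ$, which for each form of the class have finitely many terms below any given area. The substitution $g\mapsto g(\omega)=\sum g_\beta s^{\omega(\beta)}$ is a homomorphism $\mathcal R\to\KK$. Call $g$ {\it homogeneous of degree $n$} if $c_1=n$ on its support.

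Fix a homogeneous basis $\{x_i\}$ of $H^{\ev}(X,\QQ)$. The structure constants of $QH(X,\omega)$ are the values of elements $c_{ij}^k\in\mathcal R$, homogeneous of degree $|x_i|+|x_j|-|x_k|$. Likewise, the $(k,i)$ entry of the matrix of multiplication by $\CE^2$ is the value of an element of degree $2d+|x_i|-|x_k|$. Hence {\it all minors of this matrix are homogeneous elements of $\mathcal R$}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:compare}}]
Let $g\in\mathcal R$ be homogeneous. Two classes in its support have the same $\omega$-area exactly when they differ by an element of $R(\omega)$. So $g(\omega)=0$ if and only if the coefficients of $g$ add up to zero on each coset of $R(\omega)$. Suppose that $R(\omega)\subseteq R(\omega')$. A coset of $R(\omega')$ meets the support in a finite set and is a union of cosets of $R(\omega)$. Therefore
\begin{equation}\label{eq:spec}
g(\omega)=0\ \Longrightarrow\ g(\omega')=0.
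\end{equation}
Applying this to the minors above, we obtain (i) from Lemma~\ref{lem:euler}.

For (ii), choose $t\in\KK$ transcendental over the field generated over $\QQ$ by all $c_{ij}^k(\omega)$ and $c_{ij}^k(\omega')$. By Remark~\ref{rem:scale} the two algebras have bases with structure constants
$$b_{ij}^k=t^{\deg c_{ij}^k}c_{ij}^k(\omega)\qquad\text{and}\qquad b_{ij}'^{\,k}=t^{\deg c_{ij}^k}c_{ij}^k(\omega').$$
Let $P$ be a rational polynomial, and let $P_n\in\mathcal R$ be the homogeneous components of $P(c)$. Then $P(b)=\sum_nt^nP_n(\omega)$ vanishes exactly when all $P_n(\omega)$ vanish, and similarly for $b'$. Since~\eqref{eq:spec} now holds in both directions, $b$ and $b'$ satisfy the same polynomial relations over $\QQ$. So $b\mapsto b'$ defines an isomorphism between finitely generated subfields of $\KK$. As $\KK$ is algebraically closed of infinite transcendence degree, it extends to an automorphism of $\KK$. Applying this automorphism to coordinates gives the ring isomorphism.
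\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:locus}}]
Let $C\subset H_2(X,\RR)$ be a rational polyhedral cone containing all classes with a non-zero invariant, and let $U\subset H^2(X,\RR)$ consist of the classes positive on $C\setminus\{0\}$. It is enough to prove finiteness on such a set $U$. Indeed, for a Fano or toric manifold we take the Mori cone. In general, a given $[\omega]$ lies in the interior of a cone spanned by a basis of nearby rational classes. These are represented by forms in the same deformation class, and we take the dual cone for $C$.

The minors above are supported in the finitely generated monoid $C\cap\Gamma$, and can be evaluated at every $\eta\in U$. By Lemma~\ref{lem:euler} we have to describe the common zero set $Z\subseteq U$ of the minors of size $j$. We show, by induction on the dimension of a rational subspace $V\ni c_1$, that $Z\cap V$ is the intersection of $U$ with a finite union of rational subspaces containing $c_1$.

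There is nothing to prove if $U\cap V\subseteq Z$. Otherwise some minor $g$ is not identically zero on $U\cap V$. Collect the terms of $g$ whose classes define the same function on $V$. This involves only finite sums, and gives a non-zero series $\bar g$ supported in the image $P$ of $C\cap\Gamma$ in $V^*$. By Dickson's lemma the support of $\bar g$ has a finite subset $G$ such that the whole support lies in $G+P$. Any $\eta\in U\cap V$ is positive on $P\setminus\{0\}$, so its minimum on the support is attained only in $G$. If $g(\eta)=0$, the minimum is attained at least twice. Thus $Z\cap V$ is covered by the finitely many rational hyperplanes $\{\eta(\beta)=\eta(\beta')\}$ of $V$, where $\beta\ne\beta'\in G$. They contain $c_1$ because $g$ is homogeneous, and the induction hypothesis applies to them.
\end{proof}

The next proof starts from the leading term equations of~\cite{FOOO1}.

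\begin{proof}[{\bf Proof of Theorem~\ref{thm:toric}}]
Let $x\in\mathcal U$ be a critical point of~\eqref{eq:W}, and let $u=\val x$. By Theorem~\ref{thm:fooo} we must show that $x$ is non-degenerate. Let $\nu_1<\dots<\nu_k$ be the distinct values of the $\ell_i(u)$, put $S_a=\{i \,|\, \ell_i(u)=\nu_a\}$, and let $\zeta_i\in\CC^*$ be the leading coefficient of $z_i(x)$. Let $V_a\subseteq N_\QQ$ be spanned by the $n_i$ with $i\in S_1\cup\dots\cup S_a$, and let $V_0=0$. Choose a decomposition $M_\QQ=M_1\oplus\dots\oplus M_k$ with $V_{a-1}^\perp=M_a\oplus\dots\oplus M_k$. Then $M_a$ is dual to $V_a/V_{a-1}$, and the map
$$\phi_a\colon M_a\to\QQ^{S_a},\qquad m\mapsto\bigl((m,n_i)\bigr)_{i\in S_a},$$
is injective.

For $m\in M_a$ the derivation $\partial_m$ kills all monomials in the $z_i$ with $i\in S_1\cup\dots\cup S_{a-1}$. Every other term of the second sum in~\eqref{eq:W} has valuation greater than $\nu_a$. So the coefficient of $s^{\nu_a}$ in the equation $\partial_mW(x)=0$ reads $\sum_{i\in S_a}\zeta_i(m,n_i)=0$. It follows that $\phi_a$ is not onto, that is, $|S_a|\ge\dim M_a+1$. Summing over $a$ gives $r\ge d+k$, while $k\ge r-d$ by assumption. Hence $k=b_2(X)$ and
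\begin{equation}\label{eq:circuit}
|S_a|=\dim M_a+1\qquad\text{for all } a.
\end{equation}
After complexification, the image of $\phi_a$ is therefore the hyperplane annihilated by $(\zeta_i)_{i\in S_a}$.

We claim that none of these hyperplanes contains $(1,\dots,1)$. Otherwise let $a$ be the largest index for which it does, and choose $m_a\in M_a$ with $\phi_a(m_a)=(1,\dots,1)$. For $b>a$ the image of $\phi_b$ and the constant vectors span $\QQ^{S_b}$. We can thus choose $m_b\in M_b$, successively for $b=a+1,\dots,k$, so that for $m=m_a+\dots+m_k\ne0$ the function $i\mapsto(m,n_i)$ is constant on each of $S_1,\dots,S_k$. Along the ray $u+tm$ the functions $\ell_i$, $i\in S_b$, then have a common value $\nu_b(t)$. While the ray is in the interior of $\Delta$, the $k$ numbers $\nu_b(t)$ are distinct by assumption, so $\nu_1(t)$ remains the smallest. Hence $\nu_1(t)=0$ where the ray meets the boundary. The facets indexed by $S_1$ then have a common point, so their normals are linearly independent. This contradicts~\eqref{eq:circuit} for $a=1$ and proves the claim.

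Now let $m\in M_a$ and $m'\in M_b$. As above, $\partial_m\partial_{m'}W(x)$ has valuation at least $\max(\nu_a,\nu_b)$. After each $M_a$ is rescaled by $s^{-\nu_a/2}$, the Hessian has entries in $\CO$, and modulo $\fm$ it is block diagonal with blocks
$$h_a(m,m')=\sum_{i\in S_a}\zeta_i(m,n_i)(m',n_i).$$
If $m\in M_a\otimes\CC$ is in the kernel of $h_a$, then $(\zeta_i(m,n_i))_i$ annihilates the image of $\phi_a$ and is proportional to $(\zeta_i)_i$. So $\phi_a(m)$ is a constant vector, and $m=0$ by the claim. Thus the Hessian is non-degenerate.
\end{proof}

\section{Symplectic Four-Manifolds}\label{sec:four}

We prove Theorem~\ref{thm:four} by replacing $[\omega]$ with a class $\eta=[\omega]-\tau c_1$ for which the product can be reduced modulo $\fm$. The motion in the direction $-c_1$ is that of the minimal model program, as in~\cite{GW}, and the rescaling of exceptional classes below is borrowed from Bayer~\cite{Ba}. In the main case the reduction has no field summands other than those coming from exceptional classes, and we have to compute the next order.

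\subsection{Reduction to Del Pezzo Surfaces and Conic Bundles}\label{subsec:red}

Let $X$ be as in part (i) or (ii) of the theorem. We choose $\tau>0$ and pairwise orthogonal exceptional classes $C_1,\dots,C_l$ of areas $\tau-\epsilon_i$, with $\epsilon_i>0$. We write $Y$ for the blow down, and identify $H_2(Y)$ with the orthogonal complement of the $C_i$. There are three types.

\begin{description}
\item[Type I.] $Y$ is $S^2\times S^2$ or $X_m$ with $m\le8$, and $\eta=\sum\epsilon_iC_i$.
\item[Type II.] $Y$ is $X_{m+1}$ with $F=H-E_1$, or $S^2\times S^2$ with $F$ a ruling and $m=0$, and $\eta=\mu F+\sum\epsilon_iC_i$ with $\mu>0$.
\item[Type III.] $Y$ is an $m$-fold blow up of an irrational ruled surface with fiber $F$, and $\eta$ agrees with $\sum\epsilon_iC_i$ on $\Gamma$.
\end{description}

For $X=X_k$ with a reduced class the choice is made as follows.

(a) If all $a_i\le\nu/3$, put $\tau=\nu/3$ and take the $E_i$ with $a_i<\tau$. This is type I with $m=\#\{i \,|\, a_i=\tau\}$; here $m\le8$ because $[\omega]^2>0$.

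(b) If $a_1>\nu/3$ and $a_i\le(\nu-a_1)/2$ for all $i\ge2$, put $\tau=(\nu-a_1)/2$ and take the $E_i$ with $a_i<\tau$. This is type II with $\mu=a_1-\tau$ and $m=\#\{i \,|\, a_i=\tau\}$.

(c) If $a_1>\nu/3$ and $a_2>(\nu-a_1)/2$, put $\tau=(\nu-a_1)/2$ and take $H-E_1-E_2,E_3,\dots,E_k$. Their areas are at most $\nu-a_1-a_2<\tau$. Now $Y=S^2\times S^2$, $F=H-E_1$, and $\mu=a_1-a_2$. This is type I if $\mu=0$ and type II otherwise.

For a reduced class with $k\ge5$, the equation $\nu=a_1+2a_5$ is equivalent to $a_2=\dots=a_5=(\nu-a_1)/2$. So {\it the exception in Theorem~\ref{thm:four}(i) consists precisely of type I with $m\ge5$ and type II with $m\ge4$}, and then $m=\#\{i \,|\, a_i=a_5\}$.

For $X=S^2\times S^2$ we take $l=0$ and let $2\tau$ be the area of the smaller ruling $F$. For irrational ruled $X$ the lattice $\Gamma$ is spanned by $F$ and the classes $E_1,\dots,E_k$ of the blow ups. We put $\tau=\omega(F)/2$ and take the smaller class from each pair $\{E_i,F-E_i\}$ with unequal areas. This gives type III with $l=k-m$.

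By Remark~\ref{rem:scale} we may use the weights $q^\beta=s^{\eta(\beta)}$ from now on. Put
$$t_i=s^{\epsilon_i},\qquad e_i=t_iC_i,\qquad\Lambda=H^{\ev}(Y,\CO)\oplus\CO e_1\oplus\dots\oplus\CO e_l.$$
In type II let $Q=s^\mu$.

\begin{lemma}\label{lem:order}
The module $\Lambda$ is a subring, and $\Lambda/\fm\Lambda\cong\CC^l\oplus\bar A$ as algebras. Here $\bar A$ is $H^{\ev}(Y,\CC)$ with the product~\eqref{eq:prod}, taken over the classes $\beta\in\CS\cap H_2(Y)$ with $\eta(\beta)=0$.
\end{lemma}

\begin{proof}
Let $\beta\in\CS$ be different from the $C_i$, and write $\beta=\bar\beta-\sum m_iC_i$ with $\bar\beta\in H_2(Y)$. By (G1) we have $m_i\ge0$, and $F\cdot\beta\ge0$ in type II. The weight is
\begin{equation}\label{eq:weight}
q^\beta=Q^{F\cdot\beta}\prod t_i^{m_i},
\end{equation}
where the first factor is present only in type II. Hence $q^\beta\in\CO$ and $q^\beta\beta\in\Lambda$. So for $x,y\in H^{\ev}(X,\CO)$ of positive degree, all terms of~\eqref{eq:prod} lie in $\Lambda$ except possibly those of the classes $C_i$. Among the products of basis elements of $\Lambda$, the class $C_i$ contributes only to $e_i*e_i$, where it gives $t_i^2t_i^{-1}C_i=e_i$. Thus $\Lambda$ is a subring, and modulo $\fm\Lambda$ we have $e_i*e_j=\delta_{ij}e_i$ and $e_i*y=0$ for $y\in H^{\ev}(Y,\CO)$ of positive degree. So the $e_i$ split off a summand $\CC^l$. In the quotient by this summand only the terms with $\eta(\beta)=0$ survive, and these have all $m_i=0$.
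\end{proof}

The projection $\Lambda\to\bar A$ is the restriction of the reduction map $H^{\ev}(X,\CO)\to H^{\ev}(X,\CC)$, so it respects the Poincar\'e pairing.

\subsection{Del Pezzo Surfaces}

\begin{lemma}\label{lem:I}
In type I, $QH(X,\omega)\cong\KK^{l+1}\oplus\CL_m$ if $Y=X_m$ with $m\ge5$. Otherwise it is semisimple.
\end{lemma}

\begin{proof}
By (G2), $\bar A\otimes\KK$ is the quantum cohomology of the monotone $Y$. If $\bar A$ is semisimple then so is $QH(X,\omega)$, by Lemmas~\ref{lem:order} and~\ref{lem:hensel}(i). This covers the toric $Y$, by~\cite[Theorem 3.3]{EP2}. The other algebras $\bar A$ are studied in~\cite{BM}, and we rederive what we need.

Let $Y=X_m$ with $4\le m\le8$, let $c=c_1(Y)$, and let $\fh=c^\perp\subset H^2(Y)$. The reflections of (G2) with indices at most $m$ generate a Weyl group $\CW$ of type $A_4$, $D_5$, $E_6$, $E_7$ or $E_8$. It fixes $\eta$, so it acts on $\Lambda$ and $\bar A$ by ring automorphisms. We have $\bar A=\fh\oplus\Span\{1,c,p\}$, and multiplication by $c$ is a scalar $\lambda$ on $\fh$. For $\alpha=E_1-E_2$,
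$$-2\lambda=(c*\alpha,\alpha)=\sum_{c_1(\beta)=1}N_\beta(\alpha\cdot\beta)^2\ge0.$$

Suppose that $m\ge5$. The trace of multiplication by $c$ on $\Span\{1,c,p\}$ is $\frac1{9-m}\sum_{c_1(\beta)=1}N_\beta>0$, so $\lambda$ is not the only eigenvalue. Its generalized eigenspace is then a proper direct summand of $\bar A$ containing $\fh$. By Lemma~\ref{lem:weyl} it has dimension $m+2$, that is, codimension one. Lifting, we get a $\CW$-invariant decomposition $QH(X,\omega)=\KK^{l+1}\oplus B$ with $\dim B=m+2$ and trivial action on the first summand. Hence $\fh\subset B$, and $B\cong\CL_m$ by Lemma~\ref{lem:weyl} again.

Suppose that $m=4$. The classes of Chern number $1,2,3$ in $\CS\cap H_2(Y)$ are the orbits of $E_1$, $H-E_1$, $H$, of sizes $10,5,5$. Formula~\eqref{eq:prod} gives $\lambda=-3$ and
\begin{gather*}
c*c=5p+2c+20,\qquad c*p=4c+15,\\
\alpha*\alpha=-2p+(4H-E_1-E_2-2E_3-2E_4)+2.
\end{gather*}
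Thus $c$ has characteristic polynomial $(T+3)^5(T^2-5T-25)$. The cube of $\alpha$ is a multiple of $\alpha$, since it changes sign under the reflection in $\alpha$. It is non-zero because $(\alpha*\alpha,\alpha*\alpha)=-2$. So some character of $\bar A$ is non-zero on $\fh$. Its orbit under $\CW=S_5$ has at least five elements, all sending $c$ to $-3$. The other two eigenvalues give two more characters. As $\dim\bar A=7$, the algebra $\bar A$ is semisimple.
\end{proof}

\subsection{Conic Bundles}

\begin{lemma}\label{lem:II}
In type II, $QH(X,\omega)$ is semisimple if $m\le3$, and is isomorphic to $\KK^{l+2}\oplus\CL_m$ if $m\ge4$. In type III it is isomorphic to $\KK^l\oplus\CL_0\oplus\CL_m$.
\end{lemma}

\begin{proof}
{\it The reduction.} Let $v_1,\dots,v_m$ be the classes $E-F/2$, where $E$ runs over the exceptional classes of the $m$ blow ups in fibers of $Y$. In type II, $v_i=E_{i+1}-F/2$. Then $v_i\cdot v_j=-\delta_{ij}$ and $v_i\cdot F=0$. Complete $F,v_1,\dots,v_m$ to a basis of $H^2(Y,\QQ)$ by a class $S$ with $S\cdot F=1$ and $S^2=S\cdot v_i=0$.

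A spherical class orthogonal to $F$ is an integral combination of $F$ and exceptional classes in fibers. The inequalities $\beta^2\ge c_1(\beta)-2\ge-1$ show that those in $\CS$ are
$$F,\qquad F/2\pm v_i,\qquad C_i,\qquad F-C_i.$$
All have $N_\beta=1$, and those of the first two kinds have weight $1$. Let $I=\Span\{F,p,v_1,\dots,v_m\}$. Define a product $\circ$ on $I$ by $v_i\circ v_i=F-p$, all other products of basis elements being zero. For $x,y\in I$, the cup product and the classes just listed contribute exactly $x\circ y$ to~\eqref{eq:prod}. So $x*y=x\circ y$ in type III, while in type II
\begin{equation}\label{eq:G}
x*y=x\circ y+Q\,G(x,y),
\end{equation}
where $QG(x,y)$ is the contribution of the classes with $F\cdot\beta\ge1$. By~\eqref{eq:weight}, $G(x,y)\in\Lambda$.

In $\bar A$ the product on $I$ is $\circ$, and the remaining products are
$$S*S=1+\tfrac m4F,\qquad S*F=p,\qquad S*p=F,\qquad S*v_i=-v_i.$$
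Hence $I$ is a nilpotent ideal and $\bar A$ has two characters $\chi_\pm$. They satisfy $\chi_\pm(p)=0$ and $\chi_\pm(x)=\pm F\cdot x$ on $H^2(Y)$. The maximal ideal of the local summand at $\chi_+$ is spanned by $F+p$, and the one at $\chi_-$ by $F-p,v_1,\dots,v_m$. By Lemma~\ref{lem:hensel}(i),
$$\Lambda=\CO^l\oplus B_+\oplus B_-,\qquad\operatorname{rank}B_+=2,\quad\operatorname{rank}B_-=m+2.$$
The components of $1,F$ form a basis of $B_+$, and those of $1,v_1,\dots,v_m,F-p$ form a basis of $B_-$. In type III these bases multiply as in $\CL_0$ and $\CL_m$, which proves the lemma in that case. We assume type II from now on.

\smallskip
{\it The section classes.} By~\eqref{eq:weight}, the image of $G(x,y)$ in $\bar A$ is the contribution to~\eqref{eq:prod}, with weight $1$, of the classes in the sets
$$\Sigma_c=\{\beta\in\CS\cap H_2(Y) \ | \ F\cdot\beta=1,\ c_1(\beta)=c\}.$$
For $Y=X_{m+1}$, the inequality in (G1) forces such a class to have the form $aH-(a-1)E_1-\sum_{i\in J}E_{i+1}$, where $J\subseteq\{1,\dots,m\}$ and $c=2a+1-|J|$. Its product with $v_i$ is $\frac12$ if $i\in J$ and $-\frac12$ otherwise. All the classes listed explicitly below have $N_\beta=1$ by (G1).

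Put $n_c=\sum_{\beta\in\Sigma_c}N_\beta$. Then $F*F=QG(F,F)$ and $\chi_\pm(G(F,F))=n_2\pm n_1$. We have $n_1+n_2>0$, because $E_1\in\Sigma_1$, or the second ruling of $S^2\times S^2$ lies in $\Sigma_2$. So $B_+\otimes\KK\cong\KK^2$ by Lemma~\ref{lem:hensel}(ii). It remains to determine $B_-\otimes\KK$.

\smallskip
{\it The case $m=0$.} Exactly one of $n_1,n_2$ is non-zero, so the argument for $B_+$ applies to $B_-$ as well.

\smallskip
{\it The case $m=1$.} Write $v=v_1$. The reduction of $B_-$ is $\CC[v]/(v^3)$, and by~\eqref{eq:G},
$$v*v*v=Qg,\qquad g=G(v,F)-G(v,p)+v*G(v,v).$$
Here $\Sigma_1=\{E_1\}$, $\Sigma_2=\{H-E_2\}$, $\Sigma_3=\{H\}$, and the products of these classes with $v$ are $-\frac12,\frac12,-\frac12$. This gives $\chi_-(G(v,F))=1$ and $\chi_-(G(v,p))=-1$. Since $\chi_-(v)=0$ we get $\chi_-(g)=2$, and Lemma~\ref{lem:hensel}(ii) applies.

\smallskip
For $m\ge2$, the reflections in $v_i-v_j$ and in $v_1+v_2=E_1+E_2+E_3-H$ generate the group $\CW$ of permutations and even sign changes of the $v_i$. It fixes $\eta$, so by (G2) it acts on $\Lambda$ by ring automorphisms. It preserves the decomposition of $\Lambda$, by uniqueness of the lift. On $\CO^l\oplus B_+$ it acts trivially modulo $\fm$, and hence trivially, being finite. Therefore $\fh=\Span\{v_i\}$ is contained in $B_-\otimes\KK$, and any character which is non-zero on $\fh$ is a character of this summand.

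\smallskip
{\it The case $m=2$.} Here $\Sigma_1=\{E_1,H-E_2-E_3\}$ and $\Sigma_2=\{H-E_2,H-E_3\}$. Let $\alpha$ be one of the roots $\alpha_\pm=v_1\pm v_2$. Then $\alpha*\alpha=2(F-p)+QG(\alpha,\alpha)$. The class $F-p$ is isotropic, and modulo $\fm$,
$$(F-p,G(\alpha,\alpha))\equiv\sum_{\beta\in\Sigma_1}(\alpha\cdot\beta)^2-\sum_{\beta\in\Sigma_2}(\alpha\cdot\beta)^2=\pm2.$$
So $(\alpha*\alpha,\alpha*\alpha)$ has leading term $\pm8Q$. As in Lemma~\ref{lem:I}, the cube of $\alpha$ is then a non-zero multiple of $\alpha$. Hence some character is non-zero on $\alpha$, and the reflection in $\alpha$ produces a second one. Moreover $\alpha_+*\alpha_-=0$, since it changes sign under both reflections. The four characters obtained from $\alpha_+$ and $\alpha_-$ are therefore distinct, and $B_-\otimes\KK\cong\KK^4$.

\smallskip
{\it The case $m=3$.} The set $\Sigma_1$ consists of $E_1$ and the three classes $H-E_i-E_j$, $2\le i<j\le4$. Each satisfies $\prod_i(v_i\cdot\beta)=-\frac18$, so $\kappa=-(v_1*v_2,v_3)$ has leading term $Q/2$. The group of even sign changes acts on $v_1,v_2,v_3$ by its three non-trivial characters, and trivially on $\fh^\perp$. Hence $v_1*v_2=\kappa v_3$ and $v_1*v_3=\kappa v_2$, so $v_1$ is not nilpotent. A character which is non-zero on $\fh$ has a $\CW$-orbit of at least four elements. The corresponding local summands have equal dimensions, and $B_-$ has rank five. So they are fields, and what remains has dimension at most one. Thus $B_-\otimes\KK\cong\KK^5$.

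\smallskip
{\it The case $m\ge4$.} Now $\CW$ has type $D_m$, and $B_-\otimes\KK\cong\CL_m$ by Lemma~\ref{lem:weyl}.
\end{proof}

\subsection{The Classification}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:four}}]
Parts (i) and (ii) follow from Lemmas~\ref{lem:I} and~\ref{lem:II} and the list in Subsection~\ref{subsec:red}. Note that $l=k-m$ in case (a) and $l=k-m-1$ in case (b).

For (iii), a class in $\CS$ is represented by a simple $J$-sphere. Perturbing it and smoothing its double points gives a connected embedded symplectic surface, so the class is exceptional by (G3). If two exceptional classes had positive intersection, their sum would contradict (G3) in the same way. So $\CS$ consists of $k$ pairwise orthogonal exceptional classes $C_i$. Put $q_i=s^{\omega(C_i)}$. The only quantum corrections are in $C_i*C_i=q_iC_i-p$, and the elements $q_i^{-2}(q_iC_i-p)$ are orthogonal idempotents spanning one dimensional ideals. The classes $1$, $p$ and the orthogonal complement of the $C_i$ in $H^2$ span a subalgebra $\CL_{b_2(X)-k}$, which maps isomorphically onto the quotient by these ideals.
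\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:toric4}}]
The manifold is rational, and $QH(X,\omega)$ is a quotient of $\KK[x_1^{\pm1},x_2^{\pm1}]$. So the maximal ideal of each local summand has at most two generators. The maximal ideal of $\CL_m$ needs at least $m$ generators, which rules out the exception in Theorem~\ref{thm:four}(i).
\end{proof}

\section{Counter-Examples}\label{sec:ex}

By Theorem~\ref{thm:fooo}, it suffices in each case to exhibit a degenerate critical point of $W$. All the points below have valuation $0$, which is an interior point of the polytope.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:ex}}]
(i) Let $N\subset\ZZ^3$ be the lattice, of index four, of vectors whose coordinates have equal parity. Consider the truncated octahedron
$$\Delta=\{u \ | \ |u_1|+|u_2|+|u_3|\le4,\ \ 2|u_1|\le4,\ \ 2|u_2|\le6,\ \ 2|u_3|\le6\}.$$
Its normals are $(\pm1,\pm1,\pm1)$, $(\pm2,0,0)$, $(0,\pm2,0)$ and $(0,0,\pm2)$. The six truncations are disjoint. Up to signs and permutations, the normals at a vertex are $(2,0,0)$, $(1,1,1)$, $(1,1,-1)$, which form a basis of $N$. So $\Delta$ is Delzant; it defines the permutohedral threefold. The sum of the first two coordinates equals $2$ on these three normals and is at most $2$ on all fourteen, so $c_1$ is nef. The fourteen normals are the vertices of a rhombic dodecahedron. By Remark~\ref{rem:nef}, the pull back of $W$ to the \'etale cover $(\KK^*)^3\to\Hom(N,\KK^*)$ is
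$$s^4\Bigl[\Bigl(x+\frac1x\Bigr)\Bigl(y+\frac1y\Bigr)\Bigl(z+\frac1z\Bigr)+x^2+\frac1{x^2}\Bigr]+s^6\Bigl[y^2+\frac1{y^2}+z^2+\frac1{z^2}\Bigr].$$
Inverting any one variable preserves this function and fixes $(-1,1,1)$. So this point is critical and its Hessian is diagonal. The first diagonal entry is $(x\partial_x)^2W=s^4(-8+8)=0$.

(ii) We use the Fano fourfold of~\cite[Section 5]{OT}, with different forms and a different critical point. In the standard basis of $\ZZ^4$ its normals are
$$e_1,\quad e_4-e_1,\quad e_3,\quad-e_3-e_4,\quad\pm e_2,\quad\pm(e_4-e_2),\quad\pm e_4.$$
Every other normal belongs to a minimal linearly dependent set together with $e_4$, so the fan is not a product. Put $\ell_i(0)=\gamma$ for the normals $\pm e_4$ and $\ell_i(0)=1$ for the others. For $\gamma$ near $1$ this is a Delzant polytope with the same fan. Its widths with respect to $e_2$ and $e_4$ are $2$ and $2\gamma$, so it is not monotone when $\gamma\ne1$. We have
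$$W=s\Bigl[x_1+\frac{x_4}{x_1}+x_3+\frac1{x_3x_4}+(1+x_4)\Bigl(\frac{x_2}{x_4}+\frac1{x_2}\Bigr)\Bigr]+s^\gamma\Bigl[x_4+\frac1{x_4}\Bigr].$$
Substitution shows that $(\sqrt{-1},-\sqrt{-1},-\sqrt{-1},-1)$ is a critical point of each of the two brackets. Both factors of
$$s^{-1}x_2\frac{\partial W}{\partial x_2}=(1+x_4)\Bigl(\frac{x_2}{x_4}-\frac1{x_2}\Bigr)$$
vanish there. So the Hessian has a zero row, for every $\gamma$.
\end{proof}

\begin{remark}\label{rem:sharp}
Consider the $\CC P^2$-bundle over $\CC P^7$ with normals $f_0,\dots,f_7,g_0,g_1,g_2$ and primitive relations $g_0+g_1+g_2=0$ and $\sum f_i=2g_0$. It is Fano, with $b_2=2$. Give it the monotone form, and let $x$ take the value $1$ on $g_0$ and $-1$ on all other normals. Then $\sum_nx^nn=0$, the sum being over the normals, so $x$ is critical. If $m$ takes the values $1$ on the $f_i$, $4$ on $g_0$, and $-2$ on $g_1,g_2$, then also $\sum_nx^n(m,n)n=0$, so $x$ is degenerate. On the other hand, every non-monotone toric form on this manifold has semisimple quantum cohomology, by Theorem~\ref{thm:toric}. Thus $b_2(X)$ cannot be replaced by $b_2(X)-1$ in that theorem, hyperplanes do occur in Theorem~\ref{thm:locus}, and a resonance lattice of rank one can already make the inequality of Theorem~\ref{thm:compare} strict.
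\end{remark}

\begin{thebibliography}{99}

\bibitem{A} L. Abrams, {\it The quantum Euler class and the quantum cohomology of the Grassmannians}, Israel J. Math. 117 (2000).

\bibitem{Ba} A. Bayer, {\it Semisimple quantum cohomology and blow-ups}, Int. Math. Res. Not. (2004); arXiv:math/0403260.

\bibitem{BM} A. Bayer and Yu. Manin, {\it (Semi)simple exercises in quantum cohomology}, The Fano Conference, Turin, 2004; arXiv:math/0103164.

\bibitem{CLLT} K. Chan, S.-C. Lau, N. C. Leung and H.-H. Tseng, {\it Open Gromov--Witten invariants, mirror maps, and Seidel representations for toric manifolds}, Duke Math. J. 166 (2017); arXiv:1209.6119.

\bibitem{EP1} M. Entov and L. Polterovich, {\it Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003).

\bibitem{EP2} M. Entov and L. Polterovich, {\it Symplectic quasi-states and semi-simplicity of quantum homology}, Contemp. Math. 460 (2008); arXiv:0705.3735.

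\bibitem{FOOO1} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, {\it Lagrangian Floer theory on compact toric manifolds I}, Duke Math. J. 151 (2010).

\bibitem{FOOO2} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, {\it Lagrangian Floer theory and mirror symmetry on compact toric manifolds}, Ast\'erisque 376 (2016); arXiv:1009.1648.

\bibitem{Ga} S. Galkin, {\it The conifold point}, arXiv:1404.7388.

\bibitem{Gat} A. Gathmann, {\it Gromov--Witten invariants of blow-ups}, J. Algebraic Geom. 10 (2001).

\bibitem{GW} E. Gonz\'alez and C. Woodward, {\it Quantum cohomology and toric minimal model programs}, Adv. Math. 353 (2019); arXiv:1207.3253.

\bibitem{GP} L. G\"ottsche and R. Pandharipande, {\it The quantum cohomology of blow-ups of $\mathbb P^2$ and enumerative geometry}, J. Differential Geom. 48 (1998).

\bibitem{I} H. Iritani, {\it Convergence of quantum cohomology by quantum Lefschetz}, J. Reine Angew. Math. 610 (2007).

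\bibitem{KK} Y. Karshon and L. Kessler, {\it Distinguishing symplectic blowups of the complex projective plane}, J. Symplectic Geom. 15 (2017).

\bibitem{Ka} Y. Kawamoto, {\it Isolated hypersurface singularities, spectral invariants, and quantum cohomology}, arXiv:2304.01847.

\bibitem{Mc} D. McDuff, {\it Hamiltonian $S^1$-manifolds are uniruled}, Duke Math. J. 146 (2009).

\bibitem{MS1} D. McDuff and D. Salamon, {\it $J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{MS2} D. McDuff and D. Salamon, {\it A survey of symplectic $4$-manifolds with $b^+=1$}, Turkish J. Math. 20 (1996).

\bibitem{MT} D. McDuff and S. Tolman, {\it Topological properties of Hamiltonian circle actions}, Int. Math. Res. Pap. (2006); arXiv:math/0404338.

\bibitem{OT} Y. Ostrover and I. Tyomkin, {\it On the quantum homology algebra of toric Fano manifolds}, Selecta Math. 15 (2009); arXiv:0804.0270.

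\bibitem{Se} P. Seidel, {\it Lectures on four-dimensional Dehn twists}, Lecture Notes in Math. 1938, Springer, 2008.

\bibitem{Sh} E. Shelukhin, {\it On the Hofer--Zehnder conjecture}, Ann. of Math. 195 (2022).

\bibitem{U} M. Usher, {\it Deformed Hamiltonian Floer theory, capacity estimates, and Calabi quasimorphisms}, Geom. Topol. 15 (2011); arXiv:1006.5390.

\bibitem{We} C. Wendl, {\it Holomorphic curves in low dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\end{thebibliography}

\end{document}
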